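\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\poly}{\mathcal{P}}
\newcommand{\spoly}{\overline{\mathcal{P}}}
\newcommand{\p}{\boldsymbol{p}}
\newcommand{\Mo}{\mathcal{M}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Fa}{\mathcal{F}}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}[theorem]{PROPOSITION}
\newtheorem{corollary}[theorem]{COROLLARY}
\newtheorem{lemma}[theorem]{LEMMA}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{Stresses and Motions of Spherical Frameworks:\\ Swapping Blocks and Holes by Corner Loads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many frameworks in $3$-space are built on a spherical polyhedron by bracing some faces into blocks, leaving others open as holes, and triangulating the rest. Finbow, Ross and Whiteley proved that the self-stresses of such a structure $(\poly,\p)$ correspond to the first-order motions of the structure $(\spoly,\p)$ in which blocks and holes are exchanged. Their proof first treats separated polyhedra, and then modifies every other polyhedron until it is separated. In this paper we give a short proof which treats all polyhedra at once. We attach a screw to each edge, and read the difference of the two screws at a corner of a face as a force. The proof uses only linear algebra and Euler's formula, and it applies at every configuration for which the blocks are isostatic.
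\end{abstract}

\section{Introduction}

Triangulated spheres are among the best understood bar and joint frameworks in $3$-space. Their strictly convex realizations are isostatic by Dehn's theorem \cite{dehn}, and so are their generic realizations \cite{gluck}. Whiteley \cite{infp2}, and later Finbow-Singh and Whiteley \cite{fw}, studied the larger class obtained by opening some discs of the sphere into {\it holes} and bracing others into isostatic {\it blocks}. Cruickshank, Kitson and Power \cite{ckp} characterized the generically isostatic members of this class with a single block or a single hole.

Finbow, Ross and Whiteley \cite{frw} found a geometric duality which holds for any number of blocks and holes. Let $\poly$ be a block and hole polyhedron, let $\spoly$ be the result of exchanging its blocks and holes, and let $\p$ be a configuration. Their main theorem \cite[Theorems 3.3 and 4.5]{frw} is an isomorphism between the self-stresses of $(\poly,\p)$ and the motions of $(\spoly,\p)$ as a hinged panel polyhedron. They record a motion by the rotations at the hinges. This record is incomplete where two holes touch, so they first prove the theorem for separated polyhedra, using cut sets. They reach the general case by inserting two kinds of gusset, one at a time and in general position, and they follow the stresses through this process with isostatic substitution principles.

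In this paper we record a motion by one screw for each {\it edge}. This record is complete however the faces meet. We show that:
\begin{enumerate}
\item the differences of these screws at the corners of a face form an equilibrium load on that face, and the resolutions of these loads add up to a self-stress, which vanishes only for a trivial motion; and
\item every self-stress arises in this way, by Euler's formula.
\end{enumerate}
These two steps are the whole proof. It needs no separated case, cut sets, gussets or substitution, and it drops the hypothesis that consecutive vertices of blocks and holes are not collinear.

One point in the statement needs care. Panels which meet only at a vertex must stay attached there, and an edge between two holes must stay a bar. In \cite{frw} the gussets enforce these constraints. If Theorem 4.5 of that paper is read with the hinges of the ungusseted polyhedron as the only constraints, it is false (Example~\ref{ex:oct}). We keep the constraints in the definition of a motion. We then recover the theorem in each of the forms that \cite{frw} establishes: for motion assignments of separated polyhedra, for bar and joint frameworks, and for motion assignments of general polyhedra after gusseting.

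Several ingredients come from earlier work. The projective notation, and the identification of hinge rotations with stress coefficients, are due to Crapo and Whiteley \cite{cw}, who treated the case in which $\poly$ has no blocks. Completing a stress by resolving a load inside each block is the idea of \cite{frw}. Screws on edges, taken modulo spin, occur in the work of Cooperband and Ghrist \cite{cg}, who prove the equivalence of several kinematic models of origami. Lemma~\ref{lem:corner} is the familiar existence of a potential on a plane graph, here the medial graph, as in Maxwell's reciprocal figures \cite{maxwell}. For smooth shells, reading kinematic quantities as stress functions is the classical static-geometric analogy \cite{calladine}. Our contribution is to pass between motions and stresses at the corners, which makes the reduction to separated polyhedra unnecessary.

Section~\ref{sec:background} gives the definitions and the one lemma we need. Section~\ref{sec:main} proves the theorem and its corollaries. Section~\ref{sec:general} compares our statement with the gusseted one, and Section~\ref{sec:ext} notes two extensions.

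\section{Background}\label{sec:background}

We describe the polyhedra first, then the projective statics and kinematics of \cite{cw}, and finally the two spaces to be compared.

\subsection{Block and Hole Polyhedra}

\begin{definition}
A {\it block and hole polyhedron} $\poly$ is a $3$-connected graph $G=(V,E)$, drawn without crossings on the oriented sphere, with its set of faces $\Fa$ divided into {\it blocks}, {\it holes} and {\it surface triangles}. Exchanging the labels `block' and `hole' gives the {\it swapped polyhedron} $\spoly$.
\end{definition}

The orientation directs the boundary polygon of each face, so that the two faces at an edge run along it in opposite directions. A {\it corner} is a face $F$ together with one of its vertices $i$. We write it as $h\to i\to j$, where $h$ precedes $i$ and $j$ follows $i$ on the boundary of $F$. There are $2|E|$ corners.

\begin{lemma}\label{lem:corner}
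Let a vector $L^F_i\in\R^6$ be given at each corner. These vectors sum to zero around every face and around every vertex if and only if there are vectors $S_{ij}=S_{ji}\in\R^6$, one for each edge, such that
\begin{equation}\label{eq:corner}
L^F_i=S_{ij}-S_{hi}\qquad\text{at each corner $h\to i\to j$ of each face $F$.}
\end{equation}
\end{lemma}

\begin{proof}
Around a face or a vertex, each edge occurs in (\ref{eq:corner}) once with each sign, so the sums vanish. For the converse we compare dimensions, one coordinate at a time. Since $G$ is connected, the kernel of $S\mapsto L$ consists of the constants, and the image has dimension $|E|-1$. A dependence among the $|V|+|\Fa|$ sum conditions is a choice of coefficients $a_i,b_F$ with $a_i+b_F=0$ at each corner, so there is exactly one up to scale. By Euler's formula, the solutions of these conditions also have dimension $2|E|-(|V|+|\Fa|-1)=|E|-1$.
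\end{proof}

\subsection{Stresses of Frameworks}

Points of projective $3$-space are represented by fixed non-zero vectors of $\R^4$, and juxtaposition denotes the exterior product. Let $a,b$ be distinct points and let $X\in\bigwedge^2\R^4=\R^6$. Expanding $X$ in a basis which contains $a$ and $b$ shows that
\begin{equation}\label{eq:line}
Xa=Xb=0\quad\Longleftrightarrow\quad X\text{ is a multiple of }ab .
\end{equation}

A {\it framework} is a graph with a point $\p_i$ at each vertex, or {\it joint}, such that the two ends of each edge, or {\it bar}, are distinct points. A {\it load} assigns to each joint a force through it, that is, an element $L_i\in\bigwedge^2\R^4$ with $L_i\p_i=0$. It is an {\it equilibrium load} if $\sum_i L_i=0$. Scalars $\lambda_{ij}=\lambda_{ji}$ on the bars {\it resolve} the load if
\begin{equation}\label{eq:resolve}
L_i+\sum_{j}\lambda_{ij}\,\p_i\p_j=0\qquad\text{at each joint } i,
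\end{equation}
where the sum is over the bars at $i$. Since $\p_i\p_j=-\p_j\p_i$, every resolved load is an equilibrium load. A {\it self-stress} is a resolution of the zero load. The framework is {\it independent} if its only self-stress is zero, and {\it rigid} if it resolves every equilibrium load. It is {\it isostatic} if it is both, so that every equilibrium load has exactly one resolution.

\subsection{Motions of Frameworks}

A first-order motion of a rigid body is given by a {\it screw} $S\in\bigwedge^2\R^4$, which gives the point $\p_i$ the {\it velocity} $S\p_i$. A bar keeps its length to first order exactly when its two ends move as points of one rigid body. Thus an {\it infinitesimal motion} of a framework is a choice of velocities $M_i$ for the joints such that each bar has an {\it edge screw} $S_{ij}=S_{ji}$ with
\[
S_{ij}\p_i=M_i,\qquad S_{ij}\p_j=M_j .
\]
By (\ref{eq:line}), the edge screw is determined up to a multiple of $\p_i\p_j$, which is a spin of the bar about its own line. The motion is {\it trivial} if one screw gives all the velocities.

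\subsection{Notation for Block and Hole Polyhedra}

Let $(G,\p)$ be a framework on the graph of $\poly$. Each block $F$ of $\poly$ is given an isostatic framework $I^F$, made of the boundary polygon of $F$ and any number of {\it added} joints and bars, which belong to $F$ alone. That these frameworks are isostatic is our only assumption on the configuration.

The other faces, namely the holes and surface triangles of $\poly$, are the rigid faces of $\spoly$. We call them {\it panels}. For a panel $F$, let $I^F$ be just its boundary polygon.

\begin{definition}
The {\it static framework} $G_S(\poly,\p)$ is the union of the frameworks $I^F$ over all faces. Its space of self-stresses is $\St(G_S(\poly,\p))$.
\end{definition}

\begin{definition}\label{def:motion}
A {\it motion of the hinged panel polyhedron} $(\spoly,\p)$ is an infinitesimal motion $(M_i)$ of $(G,\p)$, together with a screw $S^F$ for each panel $F$, such that $S^F\p_i=M_i$ at every vertex of $F$. It is {\it trivial} if there is a screw $S$ with $M_i=S\p_i$ and $S^F=S$ throughout. The space of motions modulo trivial motions is $\Mo(\spoly,\p)$.
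\end{definition}

An edge between two panels $F$ and $F'$ is a {\it hinge}. If $F$ runs along it from $i$ to $j$, then (\ref{eq:line}) shows that a motion has $S^F-S^{F'}=\omega_{ij}\p_i\p_j$ for some {\it hinge scalar} $\omega_{ij}=\omega_{ji}$.

\section{Motions and Stresses in Spherical Structures}\label{sec:main}

In this section blocks and holes may share vertices and edges freely. The main theorem is the combination of two propositions.

\begin{proposition}\label{prop:inj}
There is an injective linear map $\Phi:\Mo(\spoly,\p)\to\St(G_S(\poly,\p))$ under which each hinge scalar becomes the stress coefficient of the same edge.
\end{proposition}

\begin{proposition}\label{prop:onto}
The map $\Phi$ is onto.
\end{proposition}

\begin{theorem}\label{thm:main}
For every block and hole polyhedron $\poly$, and every configuration $\p$ at which its blocks are isostatic,
\[
\Mo(\spoly,\p)\;\simeq\;\St(G_S(\poly,\p)).
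\]
\end{theorem}

Both proofs use one observation. Suppose that $L^F$ is given by (\ref{eq:corner}) at the corners of $F$ and is zero at any added joints. Let $\lambda^F$ be scalars on the bars of $I^F$ which vanish on any added bars. At the corner $h\to i\to j$, equation (\ref{eq:resolve}) then reads
\[
S_{ij}+\lambda^F_{ij}\,\p_i\p_j=S_{hi}+\lambda^F_{hi}\,\p_h\p_i .
\]
So {\it such scalars resolve $L^F$ if and only if there is a screw $S^F$ with}
\begin{equation}\label{eq:face}
S^F=S_{ij}+\lambda^F_{ij}\,\p_i\p_j\qquad\text{for every edge $i\to j$ of $F$.}
\end{equation}
If (\ref{eq:face}) holds for $F$ and for the face $F'$ across the edge $i\to j$, then
\begin{equation}\label{eq:hinge}
S^F-S^{F'}=\bigl(\lambda^F_{ij}+\lambda^{F'}_{ij}\bigr)\,\p_i\p_j .
\end{equation}

\subsection{From Motions to Stresses}

\begin{proof}[Proof of Proposition~\ref{prop:inj}]
Given a motion, choose edge screws $S_{ij}$. Define $L^F$ by (\ref{eq:corner}) at the corners, and by zero at the added joints. We have $L^F_i\p_i=M_i-M_i=0$, and the $L^F_i$ sum to zero around $F$. Hence $L^F$ is an equilibrium load on $I^F$.

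Each face resolves its own load. For a block of $\poly$, let $\lambda^F$ be the unique resolution. For a panel, $S^F$ and $S_{ij}$ give the same velocities to $\p_i$ and $\p_j$. By (\ref{eq:line}) there are unique scalars $\lambda^F_{ij}$ satisfying (\ref{eq:face}), and these resolve $L^F$. The loads sum to zero around each vertex, so
\[
\lambda=\sum_{F\in\Fa}\lambda^F
\]
is a self-stress of $G_S(\poly,\p)$. Here each $\lambda^F$ is extended by zero outside $I^F$.

This self-stress does not depend on the choice of edge screws. Let $F$ run along an edge from $i$ to $j$, with $F'$ on the other side, and add $t\,\p_i\p_j$ to $S_{ij}$. This adds $t\,\p_i\p_j$ to $L^F_i$ and $t\,\p_j\p_i$ to $L^F_j$, and makes the opposite changes to $L^{F'}$. The only effect on the resolutions is to lower $\lambda^F_{ij}$ by $t$ and raise $\lambda^{F'}_{ij}$ by $t$.

Thus $\lambda$ is a linear function of the motion. It vanishes for a trivial motion, where we may take all the screws equal. This defines $\Phi$, and (\ref{eq:hinge}) gives $\lambda_{ij}=\omega_{ij}$ at each hinge.

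Finally, suppose that $\lambda=0$. An added bar belongs to only one face, so every $\lambda^F$ vanishes on the added bars. By the observation, (\ref{eq:face}) now holds for the blocks too, with suitable screws $S^F$. By (\ref{eq:hinge}), adjacent faces have equal screws, so all faces have the same screw $S$. Then (\ref{eq:face}) gives $M_i=S_{ij}\p_i=S\p_i$, and the motion is trivial.
\end{proof}

\subsection{From Stresses to Motions}

\begin{proof}[Proof of Proposition~\ref{prop:onto}]
Given a self-stress $\lambda$, write $\lambda=\sum_F\lambda^F$ by sharing the coefficient of each edge of $G$ equally between its two faces, and giving the coefficient of each added bar to its block. Let $L^F$ be the load on $I^F$ which $\lambda^F$ resolves. Since $\lambda$ is a self-stress, these loads vanish at the added joints and sum to zero around each vertex. Being resolved loads, they also sum to zero around each face. Lemma~\ref{lem:corner} gives screws $S_{ij}$ satisfying (\ref{eq:corner}).

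Since $L^F_i\p_i=0$, consecutive edges at $i$ give $\p_i$ the same velocity. So all edges at $i$ give it the same velocity $M_i$, and we have an infinitesimal motion of $(G,\p)$. For each panel, the observation gives a screw $S^F$ satisfying (\ref{eq:face}), and hence $S^F\p_i=M_i$ at its vertices. This is a motion of $(\spoly,\p)$. With the edge screws $S_{ij}$, the construction of $\Phi$ returns the same $L^F$ and $\lambda^F$, and therefore returns $\lambda$.
\end{proof}

\subsection{Main result and corollaries}

The proof of Theorem~\ref{thm:main} is now complete. It remains only to translate it into the other descriptions of a motion.

Let $G^M(\spoly,\p)$ be the body and hinge structure formed by the panels and hinges alone. A {\it motion assignment} on it is a choice of scalars $\omega_{ij}$ on the hinges with $\sum\omega_{ij}\p_i\p_j=0$ along every closed cycle of panels and hinges. In this sum each hinge is directed as in the panel being entered. The first corollary contains \cite[Theorem 3.3]{frw}.

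\begin{corollary}\label{cor:sep}
Suppose that $\spoly$ is {\rm separated}, meaning that no vertex lies on two of its holes. Then the space of motion assignments of $G^M(\spoly,\p)$ is isomorphic to $\Mo(\spoly,\p)$, and hence to $\St(G_S(\poly,\p))$.
\end{corollary}

\begin{proof}
The hinge scalars of a motion form a motion assignment, since the sums telescope. For the converse, note that every edge lies on a panel, and that the panels at any vertex are linked by hinges through that vertex. So $G^M(\spoly,\p)$ is connected, and summing a motion assignment along paths gives screws $S^F$, unique up to a common constant. All panels at a vertex give it the same velocity, and each edge takes an edge screw from one of its panels.
\end{proof}

For bar and joint motions we use the classical duality of statics and kinematics \cite{cw}: {\it the infinitesimal motions of a framework, modulo trivial motions, form the dual space of its equilibrium loads modulo resolved loads.} To see this in our notation, write a load as $L_i=\p_if_i$ and pair it with velocities by $\sum_i M_if_i\in\bigwedge^4\R^4=\R$. The pairing is non-degenerate, and the trivial motion with screw $S$ gives $S\sum_iL_i$. So the trivial motions are the annihilator of the equilibrium loads. For the two ends of a bar, this says that an edge screw exists if and only if
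\begin{equation}\label{eq:bar}
M_i\p_j+M_j\p_i=0 .
\end{equation}
Hence the infinitesimal motions are the annihilator of the resolved loads, as claimed.

\begin{corollary}\label{cor:bar}
Suppose that the blocks of both $\poly$ and $\spoly$ are given isostatic frameworks, and that no surface triangle is collinear. Then:
\begin{enumerate}
\item[i)] $\St(G_S(\poly,\p))$ is isomorphic to the space of infinitesimal motions of $G_S(\spoly,\p)$ modulo trivial motions;
\item[ii)] $G_S(\poly,\p)$ is independent if and only if $G_S(\spoly,\p)$ is rigid; and
\item[iii)] $G_S(\poly,\p)$ is isostatic if and only if $G_S(\spoly,\p)$ is isostatic.
\end{enumerate}
\end{corollary}

\begin{proof}
In $G_S(\spoly,\p)$ each panel $F$ is an isostatic subframework, so an infinitesimal motion moves it by a screw $S^F$. The vertices of $F$ are not collinear, since a collinear polygon has a non-zero self-stress. By (\ref{eq:line}) their velocities determine $S^F$. Conversely, a motion of $(\spoly,\p)$ extends to the added joints of $F$ by the screw $S^F$. These operations are inverse and preserve triviality, so Theorem~\ref{thm:main} gives i). Duality gives ii), and applying ii) to both $\poly$ and $\spoly$ gives iii).
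\end{proof}

Placing all the joints generically gives the generic forms of ii) and iii).

\section{General Block and Hole Polyhedra Revisited}\label{sec:general}

Theorem~\ref{thm:main} already covers polyhedra which are not separated. In this section we check that it agrees with the treatment of these polyhedra in \cite{frw}. That paper points out, in its Section 2.4, that the hinges alone may allow extra motions. The following example shows that such motions must be excluded from the theorem.

\begin{example}\label{ex:oct}
Let $\poly$ be a regular octahedron with apex $n$ over the square $abcd$. Take $nab$ and $ncd$ as blocks, with nothing added, and the other six faces as surface triangles. By Dehn's theorem, $\St(G_S(\poly,\p))=0$. In $G^M(\spoly,\p)$ the panel $nbc$ has only the hinge $bc$, so any scalar on that hinge, with zero elsewhere, is a motion assignment. A non-zero scalar tears the two panels at $n$ apart.
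\end{example}

In \cite{frw} such motions are removed by passing to a gusseted polyhedron. A {\it gusset} at a corner $h\to i\to j$ of a block or hole $F$ is a new vertex $v$ joined to $h,i,j$, with the four points not coplanar. It divides $F$ into the surface triangles $hiv$ and $ijv$ and a face $F'$, of the same type as $F$, which has $v$ in place of $i$. With motion assignments taken after gusseting, \cite[Theorem 4.5]{frw} is the following statement.

\begin{corollary}
Let $(\spoly{}',\p')$ be any separated polyhedron obtained from $(\spoly,\p)$ by inserting gussets. Then the space of motion assignments of $G^M(\spoly{}',\p')$ is isomorphic to $\St(G_S(\poly,\p))$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} and the first isomorphism of Corollary~\ref{cor:sep}, it is enough to see that a gusset does not change $\Mo(\spoly,\p)$. Suppose a joint $x$ has bars to three joints with given velocities, and the four points are not coplanar. Then these bars allow exactly one velocity at $x$, because (\ref{eq:bar}) and $M_x\p_x=0$ prescribe the products of $M_x$ with a basis of $\R^4$.

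If $F$ is a hole of $\spoly$, take $x=v$. Each motion extends uniquely to $v$, and the two new triangles, which are not collinear, receive unique screws. If $F$ is a panel, take $x=i$, with its bars to $h,v,j$. Then $i$, and with it both new triangles, must move by the screw of $F'$. So the three new faces move exactly as the single panel $F$ did.
\end{proof}

\section{Some Extensions}\label{sec:ext}

\subsection{More general spheres}

The proof of Theorem~\ref{thm:main} uses only that $G$ is connected and that each face is bounded by a simple polygon. It therefore applies without change to the $2$-connected spheres discussed in \cite[Section 5.3]{frw}. An added bar may then have the same ends as another bar, and the two must be counted separately.

\subsection{Surfaces of higher genus}

Proposition~\ref{prop:inj} uses only the telescoping half of Lemma~\ref{lem:corner}, so it holds on every closed oriented polyhedral surface, in agreement with \cite[Section 5.4]{frw}. In genus $g$, the count in the lemma gives $|E|-1+2g$ dimensions of solutions in each of the six coordinates. So (\ref{eq:corner}) can be solved once the corner loads satisfy $12g$ further linear conditions. The proof of Proposition~\ref{prop:onto} then shows that the image of $\Phi$ has codimension at most $12g$, whatever the arrangement of blocks and holes.

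\begin{thebibliography}{10}

\bibitem{calladine} {\sc C.~R. Calladine}: The static-geometric analogy in the equations of thin shell structures, {\it Math. Proc. Cambridge Philos. Soc.} {\bf 82} (1977), 335--351.

\bibitem{cg} {\sc Z. Cooperband and R. Ghrist}: Unified origami kinematics via cosheaf homology, arXiv:2501.02581 (2025).

\bibitem{cw} {\sc H. Crapo and W. Whiteley}: Statics of frameworks and motions of panel structures: a projective geometric introduction, {\it Structural Topology} {\bf 6} (1982), 43--82.

\bibitem{ckp} {\sc J. Cruickshank, D. Kitson and S.~C. Power}: The generic rigidity of triangulated spheres with blocks and holes, {\it J. Combin. Theory Ser. B} {\bf 122} (2017), 550--577; arXiv:1507.02499.

\bibitem{dehn} {\sc M. Dehn}: \"Uber die Starrheit konvexer Polyeder, {\it Math. Ann.} {\bf 77} (1916), 466--473.

\bibitem{frw} {\sc W. Finbow, E. Ross and W. Whiteley}: The rigidity of spherical frameworks: swapping blocks and holes, arXiv:0911.0367 (2009); {\it SIAM J. Discrete Math.} {\bf 26} (2012), 280--304. All numbering and comments above refer to the arXiv version.

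\bibitem{fw} {\sc W. Finbow-Singh and W. Whiteley}: Isostatic block and hole frameworks, {\it SIAM J. Discrete Math.} {\bf 27} (2013), 991--1020; arXiv:1007.0965.

\bibitem{gluck} {\sc H. Gluck}: Almost all simply connected closed surfaces are rigid, in {\bf Geometric Topology}, Lecture Notes in Math. 438, Springer (1975), 225--239.

\bibitem{maxwell} {\sc J.~C. Maxwell}: On reciprocal figures and diagrams of forces, {\it Philos. Mag.} (4) {\bf 27} (1864), 250--261.

\bibitem{infp2} {\sc W. Whiteley}: Infinitesimally rigid polyhedra II: modified spherical frameworks, {\it Trans. Amer. Math. Soc.} {\bf 306} (1988), 115--139.

\end{thebibliography}
\end{document}
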